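\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}

\newcommand{\mbf}{\mathbf}
\newcommand{\msc}{\mathscr}
\newcommand{\op}{\operatorname}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fil}{{\uparrow}}
\newcommand{\vare}{\varepsilon}
\newcommand{\imp}{\!\implies\!}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\D}{\mathbf D}
\newcommand{\F}{\mathbf F}
\newcommand{\M}{\mathbf M}
\renewcommand{\P}{\mathbf P}
\renewcommand{\S}{\mathbf S}
\newcommand{\T}{\mathbf T}
\newcommand{\NN}{\mathbb N_\infty}
\newcommand{\Sp}{\op{Sp}}
\newcommand{\Lq}{\op{L}_q}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}


\begin{document}

\title[Atomistic Q-lattices]%
{Atomistic Lattices of Quasivarieties and the Gorbunov--Tumanov Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
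Gorbunov and Tumanov showed that the lattice $\Sp(\A)$ of algebraic subsets
of an algebraic lattice is a lattice of quasivarieties. They conjectured
that every atomistic lattice of quasivarieties has this form, and this is
known when the lattice of quasivarieties is itself algebraic. We prove that
the conjecture fails for a finitely based, congruence distributive variety
of algebras. We also prove that it holds for every quasivariety of algebras
in which no nontrivial member has a one-element subalgebra, and for every
quasivariety of finite type whose atoms form finitely many connected
components. The proofs use congruence lattices of semilattices with
operators, and turn on whether the operators fix the greatest element.
\end{abstract}

\maketitle

\section{Introduction}

Gorbunov and Tumanov \cite{GT} proved that for every algebraic lattice $\A$,
the lattice $\Sp(\A)$ of its algebraic subsets is isomorphic to the lattice
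$\Lq(\msc K)$ of subquasivarieties of some quasivariety $\msc K$. The lattice
$\Sp(\A)$ is \emph{atomistic}: each element is a join of atoms. The
\emph{Gorbunov--Tumanov conjecture} asserts that, conversely, every atomistic
lattice $\Lq(\msc K)$ is isomorphic to some $\Sp(\A)$. In dual form, it says
that every coatomistic lattice $\op{QTh}(\msc K)$ of quasi-equational theories
is the congruence lattice of a semilattice with $0$ and \emph{no} operators.
See \cite{ADG2} and \cite{AN1} for discussions of the problem.

Adaricheva and Nation \cite{AN1} showed that $\op{QTh}(\msc K)$ is always the
congruence lattice of a semilattice \emph{with} operators. In \cite{AN2} they
gave a method for going in the other direction. Elements of a semilattice with
$0$ and $1$ become unary predicates, and operators become unary functions. A
constant $w$, which satisfies all predicates and is fixed by all functions,
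then reduces every law to laws in one variable. The operators in \cite{AN2}
are required to fix $1$. We shall see that this requirement decides the fate
of the conjecture. The earlier results and the new ones are as follows.
\begin{itemize}
\item Adaricheva, Dziobiak and Gorbunov proved the conjecture when
$\Lq(\msc K)$ is finite \cite{ADG1}, and then when it is algebraic
\cite{ADG2}. The latter is the strongest previous result known to us. It
covers the locally finite quasivarieties of finite type.
\item Adaricheva and Nation \cite{AN1} considered a family of possible
counterexamples, and excluded some of its members.
\item We adapt the method of \cite{AN2} to certain operators that move $1$,
and obtain a finitely based variety of algebras for which the conjecture is
false (Corollary~\ref{false}).
\item We prove a structure theorem for the coatomistic congruence lattices of
semilattices with $0$, $1$ and operators (Theorem~\ref{blocks}). In particular,
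if the operators fix $1$, then they can be eliminated. This gives two new cases
of the conjecture, neither of which assumes that $\Lq(\msc K)$ is algebraic
(Corollaries~\ref{kollar} and~\ref{connected}).
\end{itemize}

Let us fix some terminology; general references are \cite{Gor} and
\cite{AHNN}. Structures may have both operations and relations, while
algebras have only operations. \emph{Finite type} means that there are
finitely many basic symbols. We write $\op{Q}(\B)$ for the quasivariety
generated by $\B$. An \emph{operator} on a join semilattice $(\S,+,0)$ is an
endomorphism of it.

Directed sets are understood to be nonempty. A subset of a complete lattice is
\emph{algebraic} if it is closed under arbitrary meets and directed joins, so
that it always contains $1$. An algebraic subset of an algebraic lattice is
again an algebraic lattice. If $\A$ is the ideal lattice of $\S$, then
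$\op{Con}(\S,+,0)$ is dually isomorphic to $\Sp(\A)$, by Freese and Nation
\cite{FN} and Fajtlowicz and Schmidt \cite{FS}. This is why the two forms of
the conjecture are equivalent.

\section{A property of $\Sp(\A)$}

We first isolate the property of $\Sp(\A)$ that our example will violate.

\begin{lm} \label{obstruct}
Let $\A$ be an algebraic lattice, and let $a_n$, $b_n$ $(n \geq 1)$ be distinct
atoms of\/ $\Sp(\A)$. Assume that
\begin{enumerate}
\item there is a third atom below each join $a_n \vee b_n$,
\item if $x \in \{a_n,b_n\}$ and $y \in \{a_k,b_k\}$ with $k \ne n$, then
there is no third atom below $x \vee y$.
\end{enumerate}
Then there is an infinite set $N$ such that every atom below
$\bigvee_{n \in N} a_n$, other than the $a_n$ with $n \in N$, is also below
$\bigvee_{n \in N} b_n$.
\end{lm}

\begin{proof}
The atoms of $\Sp(\A)$ are the sets $\{x,1\}$ with $x \ne 1$, and we identify
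such an atom with $x$. The join of two atoms contains a third one exactly when
they are incomparable in $\A$. Thus $a_n$ and $b_n$ are incomparable, while
members of different pairs are comparable. An element comparable to each of two
incomparable elements is above both or below both. Hence, of any two of our
pairs, one lies entirely below the other.

Choose an infinite set $N$ along which the pairs increase or decrease. In the
first case the chains $\{a_n : n \in N\}$ and $\{b_n : n \in N\}$ have the same
join $z$ in $\A$, and in the second they have the same meet $z$. In either
case, the algebraic subset generated by each chain is obtained by adjoining
$z$ and~$1$.
\end{proof}

\section{A coatomistic congruence lattice that requires operators}
\label{example}

Let $\S_0$ be the five-element join semilattice consisting of the subsets of
$\{\alpha,\beta\}$ and a new greatest element $1$. Let
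$\NN = \{1,2,3,\dots,\infty\}$ be the one-point compactification of the
positive integers. Its clopen sets are the finite sets of integers and their
complements. Let $\S$ be the semilattice of continuous maps $\NN \to \S_0$,
where $\S_0$ is discrete. For a clopen set $U$, let $r_U$ be the operator on
$\S$ that keeps the values of a map on $U$, and replaces its other values by
$0$. These operators form a monoid $\M$.

For a set $T$ of pairs $(n,J)$, with $n \in \NN$ and
$J \subseteq \{\alpha,\beta\}$, put $T_n = \{J : (n,J) \in T\}$. Let
$\mbf\Lambda$ be the lattice, under inclusion, of all sets $T$ such that
\begin{enumerate}
\item[(i)] if $J$, $J' \in T_n$, then $J \cap J' \in T_n$;
\item[(ii)] $T_n \subseteq T_\infty$ for all but finitely many $n$.
\end{enumerate}
Condition (ii) says that any $J$ belonging to infinitely many $T_n$ belongs
to $T_\infty$. Thus both conditions are preserved by arbitrary intersections.

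\begin{thm} \label{lambda}
The lattice $\op{Con}(\S,+,0,\M)$ is dually isomorphic to $\mbf\Lambda$. The
lattice $\mbf\Lambda$ is atomistic, and is not isomorphic to $\Sp(\A)$ for any
algebraic lattice~$\A$.
\end{thm}

\begin{proof}
Identify elements of $\S_0$ with constant maps. For a congruence $\theta$ of
$(\S,+,0,\M)$, let
\[ \theta_n = \{(a,b) \in S_0^2 : r_U(a) \,\theta\, r_U(b)
   \text{ for some clopen } U \ni n\}. \]
Since the operators allow us to shrink $U$, each $\theta_n$ is a congruence of
$\S_0$. As $\S_0$ is finite, $\theta_\infty \subseteq \theta_n$ for almost all
$n$. Moreover,
\[ x \,\theta\, y \quad\text{iff}\quad x(n) \,\theta_n\, y(n)
   \text{ for all } n \in \NN. \]
For the forward implication, restrict to a neighborhood on which $x$ and $y$
are constant. For the reverse one, cover $\NN$ by finitely many clopen sets $U$
with $r_U(x) \,\theta\, r_U(y)$, and take the join. Conversely, given
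congruences $\theta_n$ with $\theta_\infty \subseteq \theta_n$ for almost all
$n$, the last display defines a congruence $\theta$ that gives back this
family. By \cite{FN}, the congruences of $\S_0$ correspond dually to its
meet-closed subsets containing $1$, that is, to the families $T_n$ satisfying
(i). The condition on $\theta_\infty$ then becomes (ii).

Every singleton is in $\mbf\Lambda$, so $\mbf\Lambda$ is atomistic. For finite
$n$, let $a_n = (n,\{\alpha\})$ and $b_n = (n,\{\beta\})$. These atoms satisfy
(1) and (2) of Lemma~\ref{obstruct}, the third atom in (1) being
$(n,\varnothing)$. For every infinite $N$, the atom $(\infty,\{\alpha\})$ is
below $\bigvee_{n \in N} a_n$ but not below $\bigvee_{n \in N} b_n$. So
$\mbf\Lambda$ is not of the form $\Sp(\A)$.
\end{proof}

\section{A finitely based variety}

The representation theorem of \cite{AN2} does not apply to $(\S,+,0,\M)$,
because the operators move $1$ and the monoid is not cancellative. We keep its
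plan, but arrange for the predicates $\alpha$, $\beta$ to be equations, and for
the operators $r_U$ to be terms in finitely many operations.

Call a chain \emph{discrete} if it has a least element $o$ and a greatest
element, every element but the greatest has an upper cover, and every element
but $o$ has a lower cover. We write $|C| = \infty$ whenever $C$ is infinite.
The \emph{cyclic successor} on $C$ sends the greatest element to $o$, and
every other element to its upper cover.

Let $C$ be a discrete chain, and let $R$ be a Boolean algebra, possibly with
one element, in which an element $\rho$ is distinguished. Form a lattice by
replacing $o$ with $R$ and adjoining a new least element $w$. Thus it is the
ordinal sum
\[ \{w\} \;\dot+\; R \;\dot+\; (C - \{o\}). \]
We identify $o$ with the zero of $R$. Let $\pi$ be the map that sends $R$ to
$o$ and fixes all other elements. The algebra $C[R,\rho]$ is this lattice, with
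$w$ as a constant, and with the following further operations.
\begin{enumerate}
\item $t(x,y,z) = \pi(z)$ if $\pi(x) = \pi(y)$, and $t(x,y,z) = \pi(x)$
otherwise.
\item For $x \ne w$, the elements $f(x)$ and $g(x)$ are the cyclic successor
and the cyclic predecessor of $\pi(x)$ in $C$.
\item For $x \ne w$, we have $e(x) = o$ and $p(x) = \rho$.
\item $c(x)$ is the complement of $x$ in $R$ if $x \in R$, and $c(x) = x$
otherwise.
\item $f(w) = g(w) = e(w) = p(w) = w$.
\end{enumerate}
Note that $\{w\}$ is a subalgebra, and that $\pi(x) = t(x,x,x)$ is a term. Any
homomorphism $(R,\rho) \to (R',\rho')$ extends, by the identity on
$C \cup \{w\}$, to a homomorphism $C[R,\rho] \to C[R',\rho']$.

Let $\msc U$ consist of the one-element algebras and the isomorphic copies of
the algebras $C[R,\rho]$ with $|R| \leq 2$. Let $\msc V$ be the variety
generated by $\msc U$. It is congruence distributive, since its members have
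lattice reducts. By the remark on homomorphisms, it contains every $C[R,\rho]$.

\begin{lm} \label{fb}
The variety $\msc V$ is finitely based, and its subdirectly irreducible
members are the nontrivial members of\/ $\msc U$.
\end{lm}

\begin{proof}
We use two theorems of J\'onsson on a congruence distributive variety. If it
is generated by $\msc U$, then its finitely subdirectly irreducible members are
homomorphic images of subalgebras of ultraproducts of members of $\msc U$
\cite{J67}. If it has finite type and its finitely subdirectly irreducible
members form a finitely axiomatizable class, then it is finitely based
\cite{J79}.

The description of $\msc U$ can be written as a single first order sentence,
with $R$ defined as $\{e(x), c(e(x))\}$ for any $x \ne w$. In particular,
$\msc U$ is closed under ultraproducts. Let $|R| \leq 2$. A subalgebra of
$C[R,\rho]$ other than $\{w\}$ contains $R$. Its intersection $C'$ with $C$ is
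closed under $f$ and $g$, so it is a discrete chain, and the subalgebra is
$C'[R,\rho]$.

Suppose a congruence $\theta$ of $C[R,\rho]$ identifies elements $x$, $y$ with
$\pi(x) \ne \pi(y)$. For every $z$ we then have
\[ \pi(z) = t(x,x,z) \;\theta\; t(x,y,z) = \pi(x). \]
So $\theta$ collapses $C \cup \{w\}$. Also $c(o) \,\theta\, c(w) = w$, and
$\theta$ is the largest congruence. Thus the only proper congruences are
equality and $\ker\pi$, and the quotient by $\ker \pi$ is obtained by making
$R$ trivial. Hence $\msc U$ is closed under homomorphic images, and its
nontrivial members are subdirectly irreducible. The two theorems now give the
result.
\end{proof}

We record some terms and their meaning in any $C[R,\rho]$. Let
\[ u(x) = c(g(e(x))), \qquad \delta(x,y) = t(x,y,w) \vee t(y,x,w). \]
Then $u(w) = w$, and $u(x)$ is the greatest element when $x \ne w$. Also,
$\delta(x,y) = w$ if and only if $\pi(x) = \pi(y)$. In particular,
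$\delta(e(x),e(y)) \ne w$ if and only if exactly one of $x$, $y$ equals $w$.

\begin{lm} \label{terms}
For each clopen $U \subseteq \NN$ there is a term $r_U(x)$ whose value in
$C[R,\rho]$ is $x$ if\/ $|C| \in U$, and $w$ otherwise.
\end{lm}

\begin{proof}
Say that a term $d(x)$ \emph{detects} $U$ if $d(x) \ne w$ holds precisely when
$x \ne w$ and $|C| \in U$. The term $x$ detects $\NN$, and for $k \geq 1$ the
term
\[ \bigwedge_{j=1}^k \delta(f^j(e(x)),e(x)) \]
detects $\{n : n > k\}$. If $d$ and $d'$ detect two sets, then $d \wedge d'$
detects their intersection, and $\delta(e(x),e(d(x)))$ detects the complement
of the first. So every clopen $U$ is detected by some term $d$, and we take
$r_U(x) = x \wedge u(d(x))$.
\end{proof}

Our two predicates are the equations
\[ \alpha(x): \ p(x) \approx e(x), \qquad\qquad
   \beta(x): \ p(x) \approx c(e(x)). \]
Both hold at $w$. At any other element, they say respectively that $\rho$ is
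the least, or the greatest, element of $R$. Call the set
$J \subseteq \{\alpha,\beta\}$ of those that hold there the \emph{type} of
$(R,\rho)$. The type determines the subalgebra $R_J$ generated by $\rho$:
\[ R_{\{\alpha\}} = (\mbf 2,0), \qquad R_{\{\beta\}} = (\mbf 2,1), \qquad
   R_\varnothing = (\mbf 2^2,(0,1)), \]
while $R_{\{\alpha,\beta\}}$ has one element.

Let $C_n$ be the $n$-element chain, let $C_\infty = \omega \dot+ \omega^*$, and
put $\P(n,J) = C_n[R_J]$. If $(R,\rho)$ has type $J$, then the subalgebra of
$C[R,\rho]$ generated by $o$ is isomorphic to $\P(|C|,J)$.

\section{Reduction to one variable}

The next result takes the place of Theorem~3 of \cite{AN2}. There, unwanted
variables are replaced by $w$. Here we replace unwanted coordinates by $w$, and
then pass to a stalk, as is customary for discriminator varieties (see
\cite{BS}).

\begin{thm} \label{onevar}
Every subquasivariety of\/ $\msc V$ is generated by the algebras $\P(n,J)$ that
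it contains. In particular, it is determined by its laws in one variable.
\end{thm}

\begin{proof}
Let $\B \in \msc V$ be nontrivial, and write it as a subdirect product of
nontrivial algebras $\B_i \in \msc U$. Let $\|x\| = \{i : x_i \ne w\}$. Then
$\|e(x)\| = \|x\|$, and
\[ \|x \wedge y\| = \|x\| \cap \|y\|, \qquad
   \|x \wedge \delta(e(x),e(y))\| = \|x\| - \|y\|. \]
For $y \in B$, let $\psi_y$ be the congruence of agreement on $\|y\|$. For each
index $i$, let $\theta_i$ be the union of the directed family
$\{\psi_y : i \in \|y\|\}$. This congruence is contained in the kernel of the
$i$-th projection. So $\B$ is a subdirect product of the nontrivial algebras
$\B/\theta_i$. Fix $i$, and let $\D = \B/\theta_i$.

{\bf Claim 1:} $\D \in \op{Q}(\B)$. The map $x \mapsto x \wedge u(y)$ sends $B$
into $B$. In each coordinate it is either the identity or the constant map
onto $\{w\}$. So it is an endomorphism, and its kernel is $\psi_y$. Thus each
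$\B/\psi_y$ embeds into $\B$, and $\D$ is a direct limit of these algebras.

{\bf Claim 2:} $\D$ is isomorphic to some $C[R,\rho]$. Suppose
$i \in \|y\|$. If $i \notin \|x\|$, then $x$ agrees with $w$ on
$\|y\| - \|x\|$, so $x \,\theta_i\, w$. If $i \in \|x\|$, then $e(x)$ agrees
with $e(y)$ on $\|x \wedge y\|$, so $e(x) \,\theta_i\, e(y)$. Hence $e$ is
constant on $D - \{w\}$.

Now write $\D$ as a subdirect product of nontrivial algebras
$\D_k \in \msc U$. By the preceding paragraph, all elements of $D - \{w\}$
differ from $w$ in the same coordinates, and therefore in every coordinate.
Applying this to $\delta(x,y)$, we see that $\pi(x)$ and $\pi(y)$ agree in all
coordinates or in none. So each projection maps $\pi(D)$ bijectively onto
$\pi(D_k)$, and we may assume that $\D_k = C[R_k,\rho_k]$ for a single chain
$C$, with $\pi(D)$ the diagonal copy of $C \cup \{w\}$. If $\pi(x) \ne o$, then
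$x = \pi(x)$. The elements with $\pi(x) = o$ form a Boolean subalgebra $R$ of
$\prod R_k$, which contains $\rho = p(o)$. Thus $\D \cong C[R,\rho]$.

{\bf Claim 3:} If $(R,\rho)$ has type $J$, then $C[R,\rho]$ and $\P(|C|,J)$
generate the same quasivariety. The second algebra embeds into the first. For
the converse, note that homomorphisms $(R,\rho) \to R_J$ separate the points of
$R$. For $J \ne \varnothing$ this is the prime ideal theorem. For
$J = \varnothing$, combine a separating homomorphism to $\mbf 2$ with one that
takes the opposite value at $\rho$. Hence $C[R,\rho]$ embeds into a power of
$C[R_J]$.

If $C$ is finite, the last algebra is $\P(|C|,J)$. If $C$ is infinite, then it
is elementarily equivalent to $\omega \dot+ \omega^*$; see \cite{Ros}. Since
$R_J$ is finite, $C[R_J]$ is interpretable in $C$ by formulas that do not
depend on the infinite chain $C$. So it is elementarily equivalent to
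$\P(\infty,J)$. This proves the claim.

\medskip

By the three claims, each $\B/\theta_i$ lies in the quasivariety generated by
some $\P(n,J) \in \op{Q}(\B)$. Hence $\op{Q}(\B)$ is generated by the algebras
$\P(n,J)$ in it. The theorem follows, as these algebras are one-generated.
\end{proof}

\section{The lattice of theories of $\msc V$}

It remains to see that the laws in $\alpha$, $\beta$ and $r_U$ behave like the
congruences of Section~\ref{example}.

\begin{thm} \label{represent}
$\Lq(\msc V) \cong \mbf\Lambda$. Equivalently,
$\op{QTh}(\msc V) \cong \op{Con}(\S,+,0,\M)$.
\end{thm}

\begin{proof}
For a quasivariety $\msc K \subseteq \msc V$, let
$T(\msc K) = \{(n,J) : \P(n,J) \in \msc K\}$. By Theorem~\ref{onevar}, this
defines an order embedding. We must show that its image is $\mbf\Lambda$.

The algebra $R_J \times R_{J'}$ has type $J \cap J'$. So $\P(n,J \cap J')$
embeds into $C_n[R_J \times R_{J'}]$, and hence into
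$\P(n,J) \times \P(n,J')$. Thus $T(\msc K)$ satisfies (i). For fixed $J$, a
nonprincipal ultraproduct of algebras $\P(n,J)$ with distinct finite $n$ has
the form $C[R_J]$ with $C$ infinite, and so contains $\P(\infty,J)$. Thus
$T(\msc K)$ satisfies (ii).

Conversely, let $T \in \mbf\Lambda$, and let $\msc K$ be generated by the
algebras $\P(k,J')$ with $(k,J') \in T$. Given $(n,J) \notin T$, we find a law
of $\msc K$ that fails in $\P(n,J)$. By (ii), there is a clopen set $U \ni n$
such that $T_k \subseteq T_n$ for all $k \in U$.

If no member of $T_n$ contains $J$, use the law
\[ \&_{\gamma \in J}\ \gamma(r_U(x)) \imp r_U(x) \approx w. \]
It fails in $\P(k,J')$ exactly when $k \in U$ and $J \subseteq J'$. Otherwise,
by (i), there is a least member $J^*$ of $T_n$ containing $J$. Choose
$\eta \in J^* - J$, and use the law
\[ \&_{\gamma \in J}\ \gamma(r_U(x)) \imp \eta(r_U(x)). \]
It fails in $\P(k,J')$ exactly when $k \in U$, $J \subseteq J'$ and
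$\eta \notin J'$. In each case the law holds in the generators of $\msc K$ and
fails in $\P(n,J)$. Hence $T(\msc K) = T$.
\end{proof}

Combining this with Theorem~\ref{lambda} and Lemma~\ref{fb} gives our first
main result.

\begin{cor} \label{false}
There is a finitely based, congruence distributive variety $\msc V$ of
algebras of finite type such that $\Lq(\msc V)$ is atomistic, but is not
isomorphic to $\Sp(\A)$ for any algebraic lattice $\A$. Thus the
Gorbunov--Tumanov conjecture is false.
\end{cor}

\section{Semilattices with a greatest element} \label{top}

We now show how much of the conjecture is true. It is convenient to work with
ideal lattices, as in \cite{HNN} and \cite{AHNN}.

Let $H$ be a monoid. By an \emph{$H$-lattice} we mean a complete lattice $\A$
on which $H$ acts by maps preserving arbitrary meets and directed joins. A
subset is \emph{closed} if it is algebraic and is mapped into itself by $H$.
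The closed sets form a lattice $\Sp(\A,H)$ with least element $\{1\}$, and
$\la X \ra$ denotes the closed set generated by $X$. Hyndman, Nation and
Nishida \cite{HNN} proved that, for any semilattice with operators,
$\op{Con}(\S,+,0,\M)$ is dually isomorphic to $\Sp(\A,H)$. Here $\A$ is the
ideal lattice of $\S$, and $H$ consists of the inverse image maps $f^{-1}$ for
$f$ in the monoid $\M$. Note that $\S$ has a greatest element if and only if
$1$ is compact in $\A$.

A \emph{morphism} of $H$-lattices is a map that preserves arbitrary meets,
directed joins and the action of $H$.

\begin{lm} \label{basic}
\begin{enumerate}
\item Images and inverse images of closed sets under morphisms are closed.
\item In an algebraic $H$-lattice, the join of closed sets $B$ and $B'$ is
$\{b \wedge b' : b \in B,\ b' \in B'\}$.
\item Let $s$ be compact and $h \in H$. If $s \leq h(v) \ne 1$ for some
$v \in \la X \ra$, then $s \leq hg(x) \ne 1$ for some $g \in H$ and $x \in X$.
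\end{enumerate}
\end{lm}

\begin{proof}
In (1), the only point to check is that the image $\varphi(B)$ of a closed set
is closed under directed joins. For $y \in \varphi(B)$, let $\lambda(y)$ be the
least $b \in B$ with $\varphi(b) \geq y$. Then $\lambda$ preserves order and
$\varphi\lambda(y) = y$. So $\bigvee Y = \varphi(\bigvee \lambda(Y))$ for every
directed $Y \subseteq \varphi(B)$.

For (2), apply (1) to the morphism $\wedge : \A \times \A \to \A$.

For (3), let $G$ be the algebraic subset generated by $HX$. For $g \in H$, the
set $\{v : g(v) \in G\}$ is algebraic and contains $HX$. Hence $G$ is closed,
and $G = \la X \ra$. Now $\{v : s \nleq h(v) \text{ or } h(v) = 1\}$ is an
algebraic subset, so if it contains $HX$, then it contains $\la X \ra$.
\end{proof}

Call an element $x$ \emph{invariant} if $x \leq h(x)$ for all $h \in H$, that
is, if $\fil x$ is closed. The invariant elements form an algebraic subset.
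For any $v$, the element $v^\circ = \bigwedge_{h \in H} h(v)$ is the greatest
invariant element below $v$, and is the least element of $\la v \ra$. Clearly
$(v \wedge v')^\circ = v^\circ \wedge (v')^\circ$. An atom $P$ of $\Sp(\A,H)$
is generated by each of its elements $v \ne 1$. So for each such $v$, the
element $v^\circ$ is the least element $m_P$ of $P$.

\emph{For the rest of this section, $\A$ is an algebraic $H$-lattice in which
$1$ is compact, and $\Sp(\A,H)$ is atomistic.}

Define the \emph{pattern} of $v \in A$ to be
\[ \kappa(v) = \{h \in H : h(v) = 1\}. \]
The power set $\mbf 2^H$ is an $H$-lattice under
$g \cdot Y = \{h : hg \in Y\}$. Because $1$ is compact,
$\kappa : \A \to \mbf 2^H$ is a morphism. We have $\kappa(1) = H$, while for
$v \ne 1$ the pattern $\kappa(v)$ omits the identity of $H$.

If $P$ is an atom, then $N = \kappa(P)$ is an atom of $\Sp(\mbf 2^H,H)$.
Indeed, if $N' \subseteq N$ is closed and nontrivial, then so is
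$P \cap \kappa^{-1}(N')$, whence $N' = N$. Call the closed set $\kappa^{-1}(N)$
a \emph{block}. Every atom lies in exactly one block. Elements other than $1$
in different blocks have different patterns.

For an atom $P$, let
\[ \widehat P = \{v \in A : v \leq v' \text{ and } \kappa(v) = \kappa(v')
   \text{ for some } v' \in P\}. \]
The pairs $(v,v')$ in this definition form a closed subset of $\A \times \A$.
So $\widehat P$ is closed, by Lemma~\ref{basic}(1). Note that
$v^\circ \leq m_P$ whenever $1 \ne v \in \widehat P$.

\begin{lm} \label{fibre}
Let $(P_i)$ be a nonempty family of atoms, and let $v_i \in P_i - \{1\}$ all
have the same pattern. Then $\la \bigwedge v_i \ra$ is an atom, with least
element $\bigwedge m_{P_i}$.
\end{lm}

\begin{proof}
Let $v = \bigwedge v_i$ and $m = \bigwedge m_{P_i}$. Then $v$ has the same
pattern as each $v_i$, so $\la v \ra \subseteq \widehat P_i$ for all $i$. Hence
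every atom $Q \subseteq \la v \ra$ satisfies $m_Q \leq m$. On the other hand,
$m$ is invariant and $m \leq v$, so $m \leq m_Q$. Thus $\la v \ra$ contains
only one atom, namely $\la m \ra$. Being a nonempty join of atoms, it equals
that atom.
\end{proof}

\begin{thm} \label{blocks}
For a block $B$, let $I$ be the algebraic lattice of invariant elements of
$B$. Then $K \mapsto K \cap I$ is an isomorphism from the lattice of closed
subsets of $B$ onto $\Sp(I)$. Moreover, the closed subsets of any join of
finitely many blocks form a lattice isomorphic to $\Sp(\A')$ for some
algebraic lattice $\A'$.
\end{thm}

\begin{proof}
Let $B = \kappa^{-1}(N)$ and $I^* = I - \{1\}$. If $x \in I^*$, then
$\kappa(x)$ is an invariant element of the atom $N$ other than $H$, and so it
is the least element of $N$. Thus
\[ (*) \qquad h(x) = 1 \quad\text{iff}\quad h(y) = 1, \qquad
   \text{for all } x, y \in I^* \text{ and } h \in H. \]

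{\bf Claim 1:} The map $x \mapsto \la x \ra$ is a bijection from $I^*$ onto the
set of atoms contained in $B$. For $x \in I^*$, write $\la x \ra$ as a join of
atoms $P_i$. Comparing least elements gives $x = \bigwedge m_{P_i}$. By $(*)$
and Lemma~\ref{fibre}, $\la x \ra$ is an atom. The inverse map is
$P \mapsto m_P$.

\smallskip

For a compact element $s$ of $\A$, let
\[ D_s = \{x \in I^* : s \leq h(x) \ne 1 \text{ for some } h \in H\}. \]
By $(*)$, this is an upward closed subset of $I^*$. By Lemma~\ref{basic}(3), an
element $x \in I^*$ is in $D_s$ if and only if $s \leq v \ne 1$ for some
$v \in \la x \ra$.

{\bf Claim 2:} $D_s$ contains the meet of every nonempty chain
$Z \subseteq D_s$. For $x \in Z$, let $E_x = \kappa(\la x \ra \cap \fil s)$.
This is an algebraic subset of $\mbf 2^H$, by Lemma~\ref{basic}(1) for the
trivial monoid. Its least member $Y_x$ omits the identity of $H$. If
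$x \leq y$ in $Z$ and $P = \la y \ra$, then $x \in \widehat P$ by $(*)$, so
$\la x \ra \subseteq \widehat P$. It follows that $E_x \subseteq E_y$, and
hence $Y_x \supseteq Y_y$.

Let $Y = \bigcup_{x \in Z} Y_x$, so that $Y \ne H$. For each $y \in Z$, the set
$Y$ is the union of the chain $\{Y_x : x \in Z,\ x \leq y\} \subseteq E_y$, and
therefore $Y \in E_y$. Choose $v_y \in \la y \ra$ with $v_y \geq s$ and
$\kappa(v_y) = Y$. By Lemma~\ref{fibre}, the element $v = \bigwedge v_y$ lies
in $\la \bigwedge Z \ra$. As $s \leq v \ne 1$, we get $\bigwedge Z \in D_s$.

{\bf Claim 3:} If $X \in \Sp(I)$, then $\la X \ra \cap I = X$. The set
$X' = \la X \ra \cap I$ is an algebraic lattice, so each of its elements is a
meet of meet irreducible elements. It therefore suffices to show that every
meet irreducible element $m \ne 1$ of $X'$ belongs to $X$.

Suppose $m \in \la U_1 \cup U_2 \ra$, where $U_1$, $U_2 \subseteq X$. By
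Lemma~\ref{basic}(2), $m = v_1 \wedge v_2$ with $v_j \in \la U_j \ra$. Then
$m = v_1^\circ \wedge v_2^\circ$ with $v_j^\circ \in X'$, so
$m = v_j^\circ \in \la U_j \ra$ for some $j$. Thus the sets $U \subseteq X$
with $m \notin \la U \ra$ form a proper ideal. Choose an ultrafilter $\msc W$
on $X$ disjoint from this ideal, and let
\[ b = \bigvee_{U \in \msc W} \bigwedge U. \]
The join is directed, so $b \in X$. For $U \in \msc W$ we have
$m \in \la U \ra \subseteq \fil \bigwedge U$. Hence $b \leq m$, and in
particular $b \in I^*$. We shall show that $b = m$.

Assume that $m \nleq b$. If $v \in \la b \ra - \{1\}$, then $v^\circ = b$, so
$m \nleq v$. For compact $s \leq m$, let $v_s$ be the least element of
$\la b \ra$ above $s$. The directed join of the $v_s$ is in $\la b \ra$ and is
above $m$, so it is $1$. Since $1$ is compact, $v_s = 1$ for some $s$. For this
$s$ we have $m \in D_s$ and $b \notin D_s$.

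By Claim~2 and Zorn's Lemma, $D_s$ has a minimal element $d \leq m$. Choose $h$
with $s \leq h(d) \ne 1$. By $(*)$, also $s \leq h(m) \ne 1$. Since $D_s$ is
upward closed, $d \nleq b$, and so the set $U = \{x \in X : d \nleq x\}$ is in
$\msc W$. Thus $m \in \la U \ra$. By Lemma~\ref{basic}(3), there are $x \in U$
and $g \in H$ with $s \leq hg(x) \ne 1$. As $d$ is invariant,
$hg(d) \geq h(d) \geq s$. Therefore
\[ s \leq hg(d \wedge x) \ne 1. \]
So $d \wedge x \in D_s$, while $d \wedge x < d$. This contradicts the choice of
$d$, and proves the claim.

\smallskip

Claim~1 and atomisticity give $\la K \cap I \ra = K$ for every closed
$K \subseteq B$. With Claim~3, this proves the first statement of the theorem.
Now let $B_1, \dots, B_k$ be distinct blocks, and let $K_j \subseteq B_j$ be
closed.

{\bf Claim 4:} Every atom $P \subseteq K_1 \vee \dots \vee K_k$ is contained in
some $K_j$. Each element of $P - \{1\}$ has the form
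$v_1 \wedge \dots \wedge v_k$ with $v_j \in K_j$. Choose an element and a
representation with as many terms equal to $1$ as possible. If two of the terms
differed from $1$, they would have different patterns, and some $h \in H$ would
send exactly one of those two to $1$. Applying $h$ would contradict our choice.
So only one term $v_j$ differs from $1$, and $P = \la v_j \ra \subseteq K_j$.

\smallskip

By Claim~4 and atomisticity, the lattice of closed subsets of $\bigvee B_j$ is
isomorphic to $\prod_j \Sp(I_j)$, where $I_j$ is the set of invariant elements
of $B_j$. Form the ordinal sum
\[ \A' = I_1^* \;\dot+\; \cdots \;\dot+\; I_k^* \;\dot+\; \{1\}. \]
Each $I_j^*$ has all nonempty meets, and it has directed joins because $1$ is
compact. So $\A'$ is a complete lattice. A nonempty meet is computed in the
lowest summand involved, and a directed join in the highest. It follows that
the compact elements of $I_j$ lying in $I_j^*$ remain compact in $\A'$, that
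$\A'$ is algebraic, and that $\Sp(\A') \cong \prod_j \Sp(I_j)$.
\end{proof}

If $h(v) = 1$ holds only for $v = 1$, then every other element has the empty
pattern, and there is at most one block. In terms of semilattices, this says
the following.

\begin{cor} \label{fixone}
Let\/ $\S$ be a join semilattice with $0$ and $1$, and let\/ $\M$ be any monoid
of operators fixing $1$. If\/ $\op{Con}(\S,+,0,\M)$ is coatomistic, then it is
isomorphic to $\op{Con}(\T,+,0)$ for some semilattice $\T$.
\end{cor}

\section{Quasivarieties that satisfy the conjecture}

To apply Theorem~\ref{blocks}, we need a free structure whose largest
congruence is compact. For atomistic lattices, a reduction to two variables
comes for free. Let $\F = \F_{\msc K}(x,y)$, let $\A = \op{Con}_{\msc K}\F$ be
the algebraic lattice of congruences $\theta$ with $\F/\theta \in \msc K$, and
let $H$ consist of the inverse image maps $\vare^{-1}$ for
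$\vare \in \op{End}\,\F$. (Congruences of structures record relations as well
as equalities; see \cite{Gor}.) The next lemma is a variant of Theorem~6 of
\cite{AN1}.

\begin{lm} \label{twovar}
If\/ $\Lq(\msc K)$ is atomistic, then $\Lq(\msc K) \cong \Sp(\A,H)$.
\end{lm}

\begin{proof}
For a subquasivariety $\msc Q$, let
$\Phi(\msc Q) = \{\theta \in A : \F/\theta \in \msc Q\}$. This set is closed,
since $\msc Q$ is closed under products, substructures and direct limits. Every
nontrivial structure has a nontrivial substructure with at most two generators.
So each atom of $\Lq(\msc K)$ is generated by some $\F/\theta$, and by
atomisticity $\Phi$ is an order embedding.

Let $K$ be a closed set. For compact $s \in A$, let $s^K$ be the least member
of $K$ above $s$. Define $\msc Q$ within $\msc K$ by the laws $s \imp s'$, for
compact $s$ and $s'$ with $s' \leq s^K$. Here a compact congruence is read as
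the conjunction of a finite set of generators. Every assignment of $x$, $y$ in
$\F/\theta$ has kernel $\vare^{-1}(\theta)$ for some $\vare$, so
$K \subseteq \Phi(\msc Q)$. If $\theta \in \Phi(\msc Q)$, then $\theta$ is the
directed join of the $s^K$ with $s \leq \theta$, and so $\theta \in K$.
\end{proof}

\begin{cor} \label{kollar}
Let $\msc K$ be a quasivariety of algebras, of any type, in which no
nontrivial member has a one-element subalgebra. If\/ $\Lq(\msc K)$ is
atomistic, then it is isomorphic to $\Sp(\A')$ for some algebraic lattice
$\A'$.
\end{cor}

\begin{proof}
We first use an argument of Koll\'ar \cite{Kol}. In $\msc K$, the equations
$q(x,\dots,x) \approx x$, for all operation symbols $q$, together imply
$x \approx y$. By the compactness theorem, finitely many of them do. These
generate the largest element of $\A$, which is therefore compact. If
$\vare^{-1}(\theta) = 1$, then $\F/\theta$ has a one-element subalgebra, so
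$\theta = 1$. Hence there is at most one block, and Lemma~\ref{twovar} and
Theorem~\ref{blocks} apply.
\end{proof}

This corollary covers, for example, all quasivarieties of rings with unit, of
bounded lattices with any additional operations, and of Heyting or modal
algebras.

The other application has a purely lattice theoretic hypothesis. Call three
distinct atoms a \emph{triangle} if one of them is below the join of the other
two. The \emph{connected components} of the set of atoms are the classes of the
least equivalence relation that identifies the members of each triangle.

\begin{cor} \label{connected}
Let $\msc K$ be a quasivariety of structures of finite type, with
$\Lq(\msc K)$ atomistic. If\/ $\msc Q$ is the join of finitely many connected
components of atoms, then $\Lq(\msc Q) \cong \Sp(\A')$ for some algebraic
lattice $\A'$. In particular, the conjecture holds for $\msc K$ if there are
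only finitely many components.
\end{cor}

\begin{proof}
The largest element of $\A$ is generated by $x \approx y$ and the finitely many
formulas $q(x,\dots,x) \approx x$ and $R(x,\dots,x)$, for the basic operations
$q$ and relations $R$. So it is compact. By Claim~4 in the proof of
Theorem~\ref{blocks}, the join of two atoms from different blocks contains no
third atom. Hence each triangle, and so each component, lies in a single block.
Thus $\Lq(\msc Q)$ is a principal ideal in a lattice of algebraic subsets of an
algebraic lattice. The principal ideal determined by an algebraic subset $X$ is
$\Sp(X)$.
\end{proof}

\section{Discussion}

The positive results account for the main features of the variety $\msc V$. By
Corollary~\ref{kollar}, a counterexample among algebras must have a nontrivial
member with a one-element subalgebra, and the constant $w$ supplies these. By
Corollary~\ref{fixone}, no counterexample is found among the lattices that
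\cite{AN2} represents with operators fixing $1$. By Corollary~\ref{connected},
a counterexample of finite type must have infinitely many components. In
$\mbf\Lambda$, each component is a triangle or a single atom, and the conjecture
fails only because a sequence of triangles converges to a triangle. Finally,
by \cite{ADG2}, a counterexample of finite type cannot be locally finite.
Nonetheless, Theorem~\ref{represent} shows that $\msc V$ is generated as a
quasivariety by its finite members.

We return to the possible counterexamples considered in \cite{AN1}. For an
infinite meet semilattice $M$, let $\op{Sub}_f M$ be the lattice consisting of
the finite subsemilattices of $M$, including the empty one, together with $M$.

\begin{cor} \label{subf}
If\/ $\op{Sub}_f M \cong \Lq(\msc K)$ for a quasivariety $\msc K$ of finite
type, then $M$ is an ordinal sum, over a chain, of finite semilattices.
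\end{cor}

\begin{proof}
The lattice is atomistic, and its triangles are the sets $\{a,b,a \wedge b\}$
with $a$, $b$ incomparable. Suppose some component is infinite. Its join is
$M$, so by Corollary~\ref{connected} we have $\op{Sub}_f M \cong \Sp(\A')$.
Then $\A'$ is infinite, and all of its proper algebraic subsets are finite.
Choose a compact $k \in A'$ with $0 < k < 1$. The sets $\fil k$ and
$\{x : k \nleq x\} \cup \{1\}$ are proper algebraic subsets that cover $A'$, a
contradiction.

So the components are finite. Each is a subsemilattice, and elements of
different components are comparable. An element outside a component is above
all three members of a given triangle in it, or below all three. Hence it is
above or below the whole component. Thus the components are linearly ordered.
\end{proof}

\section{Summary and further questions}

The Gorbunov--Tumanov conjecture is false, even for finitely based varieties of
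algebras. It is true when nontrivial algebras have no one-element subalgebras,
and in finite type it is true on each finite union of components. These
results do not give a complete description of the atomistic lattices of
quasivarieties, and they suggest the following problems.
\begin{enumerate}
\item Describe the ways in which infinitely many blocks can be assembled into
an atomistic lattice $\Lq(\msc K)$ of finite type.
\item Does Corollary~\ref{connected} hold in arbitrary type? Our proof needs
the largest $\msc K$-congruence of $\F_{\msc K}(x,y)$ to be compact.
\item Can a lattice $\op{Sub}_f M$, with $M$ infinite, be represented by a
finitely based quasivariety of finite type?
\end{enumerate}

\end{document}
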